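\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}
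\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
    \vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Continuity of crossed products]{A short proof of quantum
Gromov-Hausdorff continuity for crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 46L05; Secondary: 46L89, 47L65}
\keywords{Quantum metric spaces, crossed products, completely positive maps}

\begin{document}

\begin{abstract}
Kaad and Kyed showed that the crossed product of a compact quantum metric space
by an automorphism is a compact quantum metric space which, under mild
hypotheses, depends continuously on the automorphism in the quantum
Gromov-Hausdorff distance. We give a short and direct proof. Two crossed
products are compared by compressing the first to a matrix algebra over the
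coefficients and averaging back into the second. The argument uses no continuous
fields and no auxiliary distance, and it shows that lower semi-continuity of the
semi-norm can be dropped from the hypotheses. We recover the applications to
Lip-isometric actions and to $C^1$-continuous families of diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Rieffel's compact quantum metric spaces \cite{Rie:MSA,Rie:MSS} encode a metric
by a semi-norm which plays the part of the Lipschitz constant, and his quantum
Gromov-Hausdorff distance \cite{Rie:GHD} makes it possible to ask whether a
family of such spaces is continuous. The first positive answers concerned
noncommutative tori \cite{Rie:GHD}, fuzzy spheres \cite{Rie:MSG} and
$\theta$-deformations \cite{Li:DCQ}. For crossed products by $\zz$ there are two
things to ask: does a quantum metric on the coefficient algebra induce one on the
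crossed product, and is the result continuous in the automorphism? After work on
the first question for equicontinuous actions \cite{BMR,HSWZ}, Kaad and Kyed
\cite{KK:DCQ} answered both without assuming equicontinuity. The purpose of this
paper is to give a simpler proof of their results.

We fix, once and for all, a compact quantum metric space $(B,L_B)$, where $L_B$
has domain $V_B$, and a norm $\tn{\cdot}$ on $C_c(\zz)$ which is \emph{order
preserving}: $0\leq h\leq k$ implies $\tn{h}\leq\tn{k}$. Write $e_n$ for the
indicator function of $\{n\}$, and $\Aut(B,V_B)$ for the group of
$*$-automorphisms $\be$ of $B$ with $\be(V_B)=V_B$. For such a $\be$, let $A_\be$
be the reduced crossed product, with norm $\|\cdot\|_\be$. The vector space
$V:=C_c(\zz,V_B)$ of finite sums $x=\sum_n x(n)U^n$ is dense in every $A_\be$,
and on it we consider the semi-norm
\[
L_\be(x):=\max\big\{\|\pa x\|_\be,\ \tn{L_B\circ x},\ \tn{L_B\circ x^*}\big\},
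\qquad (\pa x)(n):=n\,x(n).
\]
Here the adjoint is that of $A_\be$, so $x^*(n)=\be^n(x(-n)^*)$. The first
question has the following answer.

\begin{mainthm}[{cf.\ \cite[Theorem 5.1]{KK:DCQ}}]\label{t:A}
For every $\be\in\Aut(B,V_B)$, the pair $(A_\be,L_\be)$ is a compact quantum
metric space. Its radius is at most $r_B/\tn{e_0}+\pi/2$, where $r_B$ is the
radius of $(B,L_B)$. If $L_B$ is lower semi-continuous, then so is $L_\be$.
\end{mainthm}

The main theorem is the answer to the second question.

\begin{mainthm}[{cf.\ \cite[Theorem 7.2]{KK:DCQ}}]\label{t:B}
Let $\{\be_t\}_{t\in T}$ be a family in $\Aut(B,V_B)$ indexed by a topological
space, and let $t_0\in T$. Assume that
\begin{enumerate}
\item $\lim_{t\to t_0}\be_t(b)=\be_{t_0}(b)$ for all $b\in B$;
\item $\limsup_{t\to t_0}L_B(\be_t^{-j}(b))\leq L_B(\be_{t_0}^{-j}(b))$ for all
$j\in\nn$ and $b\in V_B$;
\item for all $j\in\nn$ and $\delta>0$ there is a neighbourhood $\Omega$ of $t_0$
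with
\[
L_B(\be_{t_0}^{-j}(b))\leq(1+\delta)L_B(\be_t^{-j}(b))
\qquad\text{for all }t\in\Omega,\ b\in V_B.
\]
\end{enumerate}
Then $\lim_{t\to t_0}\dist_q\big((A_{\be_t},L_{\be_t}),
(A_{\be_{t_0}},L_{\be_{t_0}})\big)=0$.
\end{mainthm}

In \cite{KK:DCQ} it is assumed in addition that $L_B$ is lower semi-continuous,
that $T$ is compact Hausdorff, and that the conditions hold at every point of $T$
and for all $j\in\zz$. The two principal applications are as follows.

\begin{mainthm}[{cf.\ \cite[Corollary 7.4]{KK:DCQ}}]\label{t:C}
Let $\{\be_t\}_{t\in T}$ be a family in $\Aut(B,V_B)$ such that
$L_B\circ\be_t=L_B$ for all $t$ and $t\mapsto\be_t(b)$ is continuous for all
$b\in B$. Then $t\mapsto(A_{\be_t},L_{\be_t})$ is continuous for $\dist_q$.
\end{mainthm}

\begin{mainthm}[{cf.\ \cite[Theorem 8.3]{KK:DCQ}}]\label{t:D}
Let $M$ be a connected, compact Riemannian manifold, and take $B=C(M)$,
$V_B=C^\infty(M)$ and $L_B(f)=\sup_{p\in M}\|df(p)\|$. If
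$\psi\colon T\to\operatorname{Diff}(M)$ is continuous for the Whitney
$C^1$-topology and $\be_t(f):=f\circ\psi_t$, then the pairs
$(A_{\be_t},L_{\be_t})$ are compact quantum metric spaces which depend
continuously on $t$ for $\dist_q$.
\end{mainthm}

The remaining main result of \cite{KK:DCQ}, which concerns semi-norms built from
twisted derivations, is recovered in Theorem \ref{t:twisted}. Later work has
treated other acting groups \cite{Kli,AKK}, deformations of a twisting cocycle
\cite{CJ}, and twisted spectral triples \cite{Lat:MSG}. We are not aware of
another proof of Theorem \ref{t:B}.

The original proof of Theorem \ref{t:B} first reduces to spectral bands by means
of Li's results on compact group actions \cite{Li:DCQ}. It then uses that the
crossed products form a continuous field \cite{Rie:CFG}, embeds the fibres in a
common Banach space, and estimates Li's order unit distance, which in turn
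controls $\dist_q$ \cite{Li:GH}. The selfadjoint part of $V$ moves with $t$, and
the estimate goes through a uniform convergence criterion developed for the
purpose in \cite[Section 6]{KK:DCQ}.

We replace all of these steps by one construction. There are unital completely
positive (ucp) maps
\[
C_\be\colon A_\be\to M_N(B)\qquad\text{and}\qquad E_\be\colon M_N(B)\to A_\be,
\]
given by compression and averaging, whose composition is the Fej\'er mean. The
algebra $M_N(B)$ does not depend on $\be$, so we can compress with one
automorphism and average with another. The resulting map
$E_\ga C_\be\colon A_\be\to A_\ga$ is ucp and commutes with $\pa$. It therefore
transports states, respects the two involutions, and does not increase
$\|\pa x\|$, whatever $\be$ and $\ga$ may be. All that is left is to estimate
finitely many Fourier coefficients. From the theory of quantum metric spaces we
quote only Theorem \ref{t:rieffel} below.

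The ingredients are not new. The maps $C_\be$ and $E_\be$ come from the usual
proof that crossed products by amenable groups preserve nuclearity
\cite[Section 4.2]{BO}, and maps of this kind are used for spectral truncations
in \cite{vS,BGS}. Lemma \ref{l:bridge} is an instance of Rieffel's bridges
\cite[Section 5]{Rie:GHD}, and is close to the estimates by pairs of positive
maps in \cite{Rie:MSG,vS} and \cite[Section 2.2]{KK:SU2}. For quantum tori,
Latr\'emoli\`ere \cite{Lat:exp} used the regular representation in place of an
abstract embedding of a continuous field. Our proof of Theorem \ref{t:A} is the
averaging argument of Rieffel and Li \cite{Rie:MSA,Li:DCQ}, written out for the
circle. Our contribution is the use of the mixed composition $E_\ga C_\be$ to
prove Theorem \ref{t:B}.

\section{Preliminaries on quantum metric spaces}

Let $A$ be a unital $C^*$-algebra, $W\subseteq A$ a dense $*$-invariant subspace
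containing $1$, and $L$ a semi-norm on $W$ with $L(1)=0$ and $L(x^*)=L(x)$. Put
\[
\BB(L):=\{x\in W^{\sa}\mid L(x)\leq1\}\qquad\text{and}\qquad
\rho_L(\varphi,\omega):=\sup_{x\in\BB(L)}|\varphi(x)-\omega(x)|
\]
for states $\varphi,\omega\in S(A)$.

\begin{dfn}
The pair $(A,L)$ is a \emph{compact quantum metric space} if $\rho_L$ induces the
weak $*$-topology on $S(A)$. Its \emph{radius} is half the diameter of
$(S(A),\rho_L)$.
\end{dfn}

This depends only on the restriction of $L$ to $W^\sa$, and both the definition
and the next theorem apply equally to semi-norms given only on $W^\sa$. We call a
subset of $A$ \emph{totally bounded modulo scalars} if its image in $A/\cc1$ is
totally bounded.

\begin{theorem}[{\cite[Theorem 1.8]{Rie:MSA}, \cite[Proposition 2.2]{Rie:MSS}}]
\label{t:rieffel}
The pair $(A,L)$ is a compact quantum metric space if and only if $\BB(L)$ is
totally bounded modulo scalars. The radius is then the least $r\geq0$ such that
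$\min_{c\in\rr}\|x-c1\|\leq rL(x)$ for all $x\in W^\sa$.
\end{theorem}

Taking real and imaginary parts, we see that in a compact quantum metric space
$L$ vanishes only on the scalars, and that each set $\{x\in W\mid L(x)\leq R\}$
is totally bounded modulo scalars. Its norm bounded subsets are therefore totally
bounded.

\section{An estimate for the quantum Gromov-Hausdorff distance}

Let $(A_1,L_1)$ and $(A_2,L_2)$ be compact quantum metric spaces, with domains
$W_1$ and $W_2$.

\begin{dfn}[{\cite[Definition 4.2]{Rie:GHD}}]
A semi-norm $L$ on $W_1^\sa\oplus W_2^\sa$ is \emph{admissible} if it makes
$A_1\oplus A_2$ a compact quantum metric space and its quotient semi-norms on
$W_1^\sa$ and $W_2^\sa$ are $L_1$ and $L_2$. The distance
$\dist_q((A_1,L_1),(A_2,L_2))$ is the infimum, over all admissible $L$, of the
Hausdorff distance between $S(A_1)$ and $S(A_2)$ in $(S(A_1\oplus A_2),\rho_L)$.
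\end{dfn}

For subsets of a normed space, we write $X\subseteq_d Y$ if for each $x\in X$
there is a $y\in Y$ with $\|x-y\|\leq d$. We use freely that ucp maps are
contractive and preserve adjoints.

\begin{lemma}\label{l:bridge}
Let $Q$ be a unital $C^*$-algebra, let $C_k\colon A_k\to Q$ and
$E_k\colon Q\to A_k$ be ucp maps for $k=1,2$, and let $\ep,d>0$. Suppose that
\begin{enumerate}
\item[(i)] $\|x-E_kC_kx\|\leq\ep$ for $x\in\BB(L_k)$ and $k=1,2$;
\item[(ii)] $C_1\BB(L_1)\subseteq_d C_2\BB(L_2)$ and
$C_2\BB(L_2)\subseteq_d C_1\BB(L_1)$.
\end{enumerate}
Then $\dist_q((A_1,L_1),(A_2,L_2))\leq\ep+d$.
\end{lemma}

\begin{proof}
On $W_1^\sa\oplus W_2^\sa$ define
\[
L(x,y):=\max\big\{L_1(x),\ L_2(y),\ d^{-1}\|C_1x-C_2y\|\big\}.
\]
If $L_1(x)=1$, then (ii) gives a $y$ with $L(x,y)=1$. If $L_1(x)=0$, then $x=c1$
and $L(c1,c1)=0$. So the first quotient semi-norm is $L_1$, and likewise the
second is $L_2$.

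Let $(x,y)\in\BB(L)$. After subtracting a real multiple of $(1,1)$ we have
$\|x\|\leq r_1$, the radius of $(A_1,L_1)$, and then
$\|y\|\leq\ep+\|C_2y\|\leq\ep+d+r_1$. Bounded subsets of $\BB(L_1)$ and
$\BB(L_2)$ are totally bounded, so $L$ is admissible by Theorem \ref{t:rieffel}.

Given $\varphi\in S(A_1)$, put $\omega:=\varphi\circ E_1\circ C_2\in S(A_2)$.
For $(x,y)\in\BB(L)$,
\[
|\varphi(x)-\omega(y)|\leq\|x-E_1C_1x\|+\|C_1x-C_2y\|\leq\ep+d.
\]
Thus $\rho_L(\varphi,\omega)\leq\ep+d$, and the same holds with the indices
interchanged.
\end{proof}

\section{Quantum metrics on crossed products}

In this section we fix $\be\in\Aut(B,V_B)$ and prove Theorem \ref{t:A}. Let $B$
act faithfully and unitally on a Hilbert space $H$. Then $A_\be$ acts faithfully
on $\ell^2(\zz,H)$ by $(b\xi)_j=\be^j(b)\xi_j$ and $(U\xi)_j=\xi_{j+1}$. We have
$UbU^*=\be(b)$, and $x\in V$ has the matrix entries
\begin{equation}\label{eq:matrix}
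x_{jk}=\be^j(x(k-j)),\qquad j,k\in\zz.
\end{equation}
In particular $\|x(n)\|\leq\|x\|_\be$. Conjugation by $\diag(e^{-ijs})$, for
$s\in\rr$, defines the dual action $(\alpha_sx)(n)=e^{ins}x(n)$. Since
$\frac{d}{ds}\alpha_sx=i\alpha_s(\pa x)$ and each $\alpha_s$ is isometric,
\begin{equation}\label{eq:dual}
\|\pa x\|_\be=\sup_{s\neq0}\frac{\|\alpha_sx-x\|_\be}{|s|}.
\end{equation}
For $N\in\nn$, the \emph{Fej\'er mean} $F_N\colon V\to V$ is given by
$(F_Nx)(n):=(1-|n|/N)_+\,x(n)$. We put
\[
\ep_N:=\frac{\pi}{N}\Big(\frac12+\log N\Big),
\]
so that $\ep_1=\pi/2$ and $\ep_N\to0$.

\begin{lemma}\label{l:fejer}
We have $\|x-F_Nx\|_\be\leq\ep_N\|\pa x\|_\be$ for all $x\in V$.
\end{lemma}

\begin{proof}
The Fej\'er kernel
$K_N(s)=\sum_n(1-|n|/N)_+e^{ins}=\frac{\sin^2(Ns/2)}{N\sin^2(s/2)}$ has mean $1$
and satisfies $0\leq K_N(s)\leq\min\{N,\pi^2/(Ns^2)\}$ on $[-\pi,\pi]$. Hence
$x-F_Nx=\frac1{2\pi}\int_{-\pi}^\pi K_N(s)(x-\alpha_sx)\,ds$, and the claim
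follows from \eqref{eq:dual} and
\[
\frac1{2\pi}\int_{-\pi}^{\pi}|s|K_N(s)\,ds
\leq\frac1\pi\Big(\int_0^{\pi/N}Ns\,ds+\int_{\pi/N}^\pi\frac{\pi^2}{Ns}\,ds\Big)
=\ep_N.\qedhere
\]
\end{proof}

\begin{prop}\label{p:cqms}
Let $L$ be a $*$-invariant semi-norm on $V\subseteq A_\be$ with $L(1)=0$. Suppose
that there are constants $c_n>0$ such that
\[
\|\pa x\|_\be\leq L(x)\qquad\text{and}\qquad L_B(x(n))\leq c_nL(x)
\]
for all $x\in V$ and $n\in\zz$. Then $(A_\be,L)$ is a compact quantum metric
space of radius at most $c_0r_B+\pi/2$.
\end{prop}

\begin{proof}
Let $x$ range over $\BB(L)$. For $n\neq0$ we have $L_B(x(n))\leq c_n$ and
$\|x(n)\|\leq\|\pa x\|_\be\leq1$, so $x(n)$ stays in a totally bounded set. The
coefficient $x(0)$ stays in a set which is totally bounded modulo scalars. Hence
$F_N\BB(L)$ is totally bounded modulo scalars for every $N$. So is $\BB(L)$,
because $\BB(L)\subseteq_{\ep_N}F_N\BB(L)$. Moreover, $x$ is within $\pi/2$ of
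the selfadjoint element $F_1x=x(0)$, which is within $c_0r_B$ of $\rr1$. Both
claims now follow from Theorem \ref{t:rieffel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
The semi-norm $L_\be$ vanishes at $1$ and is $*$-invariant, as
$\pa(x^*)=-(\pa x)^*$. Since $\tn{\cdot}$ is order preserving,
\begin{equation}\label{eq:coeff}
L_B(x(n))\leq\tn{L_B\circ x}\,/\,\tn{e_n},
\end{equation}
so Proposition \ref{p:cqms} applies with $c_n=1/\tn{e_n}$. If $L_B$ is lower
semi-continuous, then so is each function $x\mapsto L_B(x(n))$, and hence so is
\[
x\mapsto\tn{L_B\circ x}=\sup_m\tn{\textstyle\sum_{|n|\leq m}L_B(x(n))e_n}.
\]
Together with \eqref{eq:dual} and the continuity of the involution, this gives
the last assertion.
\end{proof}

\subsection{Semi-norms from twisted derivations}
This subsection is not used in the rest of the paper. Suppose that
$(\mathcal B,H,D)$ is a unital spectral triple with $V_B=\mathcal B$ and
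$L_B(b)=\|\overline{[D,b]}\|$. Let $\lambda,\mu\geq1$, put $\kappa(j):=\mu^{-j}$
for $j\geq0$ and $\kappa(j):=\lambda^{j}$ for $j<0$, and suppose that
\[
\sup_{j\in\zz}\kappa(j)L_B(\be^j(b))<\infty\qquad\text{for all }b\in\mathcal B.
\]
With $\Gamma:=\diag(\kappa(j))$ and $x\in V$, the operator
$\Gamma^{1/2}[\diag(D),x]\Gamma^{1/2}$ on $C_c(\zz,\operatorname{Dom}D)$ has the
matrix entries
\begin{equation}\label{eq:twisted}
\sqrt{\kappa(j)\kappa(k)}\;\big[D,\be^j(x(k-j))\big].
\end{equation}
Only finitely many diagonals are non-zero, and
$\kappa(j+n)\leq\max\{\lambda,\mu\}^{|n|}\kappa(j)$. So this operator has a
bounded extension $\pa_\Gamma(x)$, and $\Gamma^{\pm1/2}x\Gamma^{\mp1/2}$ have
bounded extensions $\sigma^\pm(x)$. The rules for commutators give
$\pa_\Gamma(xy)=\sigma^+(x)\pa_\Gamma(y)+\pa_\Gamma(x)\sigma^-(y)$ and
$\pa_\Gamma(x^*)=-\pa_\Gamma(x)^*$. Up to the relabelling $j\mapsto-j$, this is
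the twisted $*$-derivation of \cite{KK:DCQ}. Define
\[
L_\Gamma(x):=
\begin{cases}
\max_\pm\|\pa_\Gamma(x)\pm i\,\pa x\| & \text{if the triple is odd},\\
\|\pa_\Gamma(x)+\diag(g)\,\pa x\| & \text{if it is even, with grading }g.
\end{cases}
\]

\begin{theorem}[{cf.\ \cite[Theorem 5.2]{KK:DCQ}}]\label{t:twisted}
The pair $(A_\be,L_\Gamma)$ is a compact quantum metric space.
\end{theorem}

\begin{proof}
The semi-norm $L_\Gamma$ is $*$-invariant and vanishes at $1$. In the even case,
conjugation by $\diag(g)$ changes the sign of $\pa_\Gamma(x)$ and fixes $\pa x$.
In both cases the triangle inequality therefore shows that $L_\Gamma(x)$
dominates $\|\pa x\|_\be$ and $\|\pa_\Gamma(x)\|$. The entry $(0,n)$ in
\eqref{eq:twisted} gives $L_B(x(n))\leq\kappa(n)^{-1/2}\|\pa_\Gamma(x)\|$, so
Proposition \ref{p:cqms} applies.
\end{proof}

\section{Convergence of crossed products}

We now let the automorphism vary. Fix $N\in\nn$ and index the matrices in
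$M_N(B)$ by $0\leq j,k<N$. For $\be\in\Aut(B,V_B)$, let
$C_\be\colon A_\be\to M_N(B)$ be the compression to these indices, and define
$E_\be\colon M_N(B)\to A_\be$ by averaging. That is, for $x\in V$ and
$m\in M_N(B)$,
\[
C_\be x=\big[\be^j(x(k-j))\big]_{j,k=0}^{N-1}\qquad\text{and}\qquad
E_\be m:=\frac1N\sum_{j,k=0}^{N-1}U^{-j}m_{jk}U^k.
\]
Both maps are ucp: the first is a compression, and the second is $m\mapsto RmR^*$
for the row $R=N^{-1/2}(1,U^{-1},\dots,U^{1-N})$, which satisfies $RR^*=1$.

For $\be,\ga\in\Aut(B,V_B)$ we obtain a ucp map
$\Phi_{\ga,\be}:=E_\ga C_\be\colon A_\be\to A_\ga$. Since
$U^{-j}bU^k=\ga^{-j}(b)U^{k-j}$ in $A_\ga$, it is given on $V$ by
\begin{equation}\label{eq:phi}
(\Phi_{\ga,\be}x)(n)=\frac1N\sum_{\substack{0\leq j<N\\0\leq j+n<N}}
\ga^{-j}\be^j(x(n)).
\end{equation}
The sum has $(N-|n|)_+$ terms. Thus $\Phi_{\ga,\be}$ maps $V$ into $V$ and
commutes with $\pa$, and $\Phi_{\be,\be}=F_N$ on $V$. We measure the difference
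between the two compressions by the symmetric quantity
\[
\eta_N(\be,\ga):=\sup\big\{\|C_\be x-C_\ga x\|\ \big|\ x\in V,\
\tn{L_B\circ x}\leq1\big\}.
\]

\begin{lemma}\label{l:transfer}
Let $x\in\BB(L_\be)$ and $y:=\Phi_{\ga,\be}x$. Then $y$ is selfadjoint in
$A_\ga$, and
\begin{enumerate}
\item[(a)] $L_\ga(y)\leq\max\{1,\tn{h}\}$, where
$h(n):=\max_{0\leq j<N}L_B\big(\ga^{-j}\be^j(x(n))\big)$;
\item[(b)] $\|C_\ga y-C_\be x\|\leq2\eta_N(\be,\ga)+\ep_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Phi_{\ga,\be}$ is ucp, $y$ is selfadjoint and
$\|\pa y\|_\ga=\|\Phi_{\ga,\be}(\pa x)\|_\ga\leq\|\pa x\|_\be\leq1$. By
\eqref{eq:phi} we have $L_B\circ y\leq h$, and (a) follows. For (b), we use
$E_\ga C_\ga x=F_Nx$ to write
\[
C_\ga y-C_\be x=C_\ga E_\ga(C_\be x-C_\ga x)+(C_\ga-C_\be)F_Nx+C_\be(F_Nx-x).
\]
The first two terms have norm at most $\eta_N(\be,\ga)$, because
$L_B\circ F_Nx\leq L_B\circ x$. The third has norm at most $\ep_N$ by Lemma
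\ref{l:fejer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Write $\be:=\be_{t_0}$. Given $\ep>0$, fix $N$ with $\ep_N\leq\ep$. We apply
Lemma \ref{l:bridge} to $A_{\be_t}$ and $A_\be$, with $Q=M_N(B)$ and the maps
above. Condition (i) holds by Lemma \ref{l:fejer}. We show that (ii) holds with
$d=4\ep$ for all $t$ near $t_0$, so that the distance is at most $5\ep$ for these
$t$.

\emph{Step 1: the compressions are close.} Since automorphisms are isometric,
hypothesis (1) and induction show that $\be_t^j-\be^j\to0$ pointwise for each
$j\geq0$. These maps have norm at most $2$ and vanish on the scalars, so the
convergence is uniform on sets which are totally bounded modulo scalars. The
entries of $C_{\be_t}x-C_\be x$ are $(\be_t^j-\be^j)(x(k-j))$, so
\eqref{eq:coeff} gives $\eta_N(\be_t,\be)\to0$. From now on we take $t$ so close
to $t_0$ that the bound in Lemma \ref{l:transfer}(b), for the pair $\be_t,\be$ in
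either order, is at most $3\ep$.

\emph{Step 2: from $t$ to $t_0$.} Let $r$ be the radius of $(A_\be,L_\be)$ and
choose $\delta>0$ with $\delta r\leq\ep$. Hypothesis (3), applied to
$\be_t^j(b)$, shows that for $t$ near $t_0$,
\[
L_B(\be^{-j}\be_t^j(b))\leq(1+\delta)L_B(b)
\qquad\text{for all }b\in V_B,\ 0\leq j<N.
\]
Let $x\in\BB(L_{\be_t})$ and $y:=\Phi_{\be,\be_t}x$. Then $L_\be(y)\leq1+\delta$
by Lemma \ref{l:transfer}(a). Choose $c\in\rr$ with $\|y-c1\|\leq(1+\delta)r$.
The element $c1+(y-c1)/(1+\delta)$ lies in $\BB(L_\be)$ and is within
$\delta r\leq\ep$ of $y$. By Step 1 we conclude that
\[
C_{\be_t}\BB(L_{\be_t})\subseteq_{4\ep}C_\be\BB(L_\be).
\]

\emph{Step 3: from $t_0$ to $t$.} The ball $\BB(L_\be)$ is totally bounded modulo
scalars, and its elements with $L_\be(x)<1$ are dense in it. So there is a finite
set $X$ of such elements with $\BB(L_\be)\subseteq_\ep X+\rr1$. For $x\in X$,
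hypothesis (2), applied to $\be^j(x(n))$, gives
\[
\limsup_{t\to t_0}L_B\big(\be_t^{-j}\be^j(x(n))\big)\leq L_B(x(n)).
\]
Only finitely many triples $(x,j,n)$ with $0\leq j<N$ and $x(n)\neq0$ occur, and
$\tn{L_B\circ x}<1$ for $x\in X$. Hence, for $t$ near $t_0$, Lemma
\ref{l:transfer}(a) shows that $\Phi_{\be_t,\be}$ maps $X$, and therefore
$X+\rr1$, into $\BB(L_{\be_t})$. By Step 1,
\[
C_\be\BB(L_\be)\subseteq_\ep C_\be(X+\rr1)
\subseteq_{3\ep}C_{\be_t}\BB(L_{\be_t}).
\]
This establishes (ii) and proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
Hypothesis (1) of Theorem \ref{t:B} is assumed at every point, and (2) and (3)
hold because $L_B(\be_t^{-j}(b))=L_B(b)$ does not depend on $t$.
\end{proof}

\begin{remark}
If $\be$ and $\ga$ both preserve $L_B$, then $\Phi_{\ga,\be}$ maps $\BB(L_\be)$
into $\BB(L_\ga)$, and likewise with $\be$ and $\ga$ interchanged. Steps 2 and 3
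are then not needed, and Lemmas \ref{l:bridge} and \ref{l:transfer} give at once
\[
\dist_q\big((A_\be,L_\be),(A_\ga,L_\ga)\big)\leq2\ep_N+2\eta_N(\be,\ga)
\qquad\text{for all }N\in\nn.
\]
For example, let $\tn{\cdot}$ be the $\ell^1$-norm and put
$\Delta:=\sup\{\|\be(b)-\ga(b)\|\mid L_B(b)\leq1\}$. Telescoping gives
$\|\be^j(b)-\ga^j(b)\|\leq j\Delta L_B(b)$, and summing over the diagonals of
$C_\be x-C_\ga x$ gives $\eta_N(\be,\ga)\leq N\Delta$. With
$N=\lceil\Delta^{-1/2}\rceil$, the distance is thus
$O(\sqrt\Delta\,\log(1/\Delta))$ as $\Delta\to0$, with an absolute constant.
\end{remark}

\section{Families of diffeomorphisms}

It remains to check the hypotheses of Theorem \ref{t:B} in the setting of Theorem
\ref{t:D}, where we may assume that $M$ is not a point. Let $TM$ be the
complexified tangent bundle with its hermitian metric, and let $SM$ be its
compact unit sphere bundle, so that
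\[
L_B(f)=\sup_{0\neq v\in TM}\frac{|df(v)|}{\|v\|}.
\]

\begin{proof}[Proof of Theorem \ref{t:D}]
Integration along curves shows that every $f\in\BB(L_B)$ is $1$-Lipschitz for the
Riemannian distance. By the Arzel\`a-Ascoli theorem and Theorem \ref{t:rieffel},
$(C(M),L_B)$ is a compact quantum metric space. By Theorem \ref{t:A}, so is each
$(A_{\be_t},L_{\be_t})$.

In local charts, $C^1$-continuity says that $\psi_t$ and its Jacobian depend
continuously on $t$, uniformly on compact sets. The map
$(t,v)\mapsto d\psi_t(v)$ from $T\times TM$ to $TM$ is therefore continuous. In
particular $(t,p)\mapsto f(\psi_t(p))$ is continuous for $f\in C(M)$, and
compactness of $M$ gives hypothesis (1) at every $t_0\in T$.

Fix $j\in\nn$. By the chain rule, $a_t(v):=\|d(\psi_t^j)(v)\|$ is a continuous
and strictly positive function on $T\times SM$. As $SM$ is compact,
$a_t/a_{t_0}\to1$ uniformly when $t\to t_0$. Since
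$d(f\circ\psi_t^{-j})\big(d(\psi_t^j)(v)\big)=df(v)$, we have
\[
L_B(\be_t^{-j}(f))=\sup_{v\in SM}\frac{|df(v)|}{a_t(v)}
\qquad\text{for all }f\in C^\infty(M).
\]
Given $\delta>0$, the semi-norms $L_B\circ\be_t^{-j}$ and
$L_B\circ\be_{t_0}^{-j}$ are thus within a factor $1+\delta$ of each other for
$t$ near $t_0$. This gives hypotheses (2) and (3), and Theorem \ref{t:B} applies.
\end{proof}

\end{document}
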